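\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ng}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}

\begin{document}

\title[Uniqueness and non-uniqueness for kinetic flocking models]
{Uniqueness and non-uniqueness of weak solutions to kinetic flocking models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karper, Mellet and Trivisa constructed global weak solutions of the kinetic Cucker-Smale equation with strong local alignment, from bounded data of finite energy. We show that these solutions need not be unique, even with noise: in every dimension, the model without friction has a Schwartz datum with a continuum of bounded solutions. Friction restores uniqueness under a polynomial moment condition, which reduces to finite energy when the friction is strong enough. Our existence and uniqueness results allow measure data and non-symmetric kernels, and need no confinement. The proofs rest on an estimate for the Jensen-Shannon divergence and on an infinite chain of collisions.
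\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Kinetic flocking models describe a large group of individuals through their distribution $f(t,x,v)$ in position and velocity. This paper concerns the equation
\begin{equation}\label{eq:main}
\begin{split}
&\pa_tf+v\cdot\na_xf-\Div_v(f\na_x\Phi)+\Div_v(fL[f])+\beta\Div_v(f(u-v))\\
&\qquad=\sigma\Delta_vf-\Div_v\big((a-b|v|^2)vf\big)\qquad\text{in }(0,\infty)\times\R^d\times\R^d,
\end{split}
\end{equation}
where $d\ge1$ and
$$
L[f]=\int_{\R^{2d}}K_0(x,y)f(y,w)(w-v)\,dw\,dy,\qquad \rho=\int f\,dv,\qquad\rho u=\int vf\,dv .
$$
Here $L$ is the Cucker-Smale alignment operator \cite{CS} and $\Phi$ is an external potential. The constants $\beta$, $\sigma$, $a$ and $b$ measure local alignment, noise, self-propulsion and friction.

Karper, Mellet and Trivisa \cite[Theorem 1.1]{KMT} proved that \eqref{eq:main} has a global weak solution if $f_0\in L^1\cap L^\infty$ has finite energy, $K_0$ is bounded and symmetric, and $\Phi$ is confining. They did not address uniqueness. The obstacle is the velocity $u$, which is a quotient of two moments of $f$.

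The uniqueness results closest to ours restrict either the data or the interaction. Choi \cite{Choi} treated local alignment for smooth data near a Maxwellian. Bossy, Jabir and Talay \cite{BJT} proved existence and uniqueness when the force is the local average of a \emph{bounded} function of the velocities, which excludes $u-v$. Shvydkoy \cite{Sh1} proved existence, regularization and uniqueness away from vacuum for large data on the torus, with regular nonlocal interactions. Existence of weak solutions has also been extended to a temperature-dependent noise \cite{CHY} and to rough nonlocal kernels \cite{Sh2}.

Our main contribution is to show that uniqueness fails in the class of \cite{KMT}, even for $\sigma>0$ and Schwartz data, and that friction restores it. Below we first define weak solutions. We then state the results and describe the ideas of the proofs.

\subsection{The model and its weak solutions}
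Throughout the paper we assume that
$$
\sigma>0,\qquad \beta,a,b\ge0,\qquad K_0\text{ is a bounded Borel function},\qquad 0\le\Phi\in C^\infty(\R^d).
$$
Unlike \cite{KMT}, we do not consider $\sigma=0$. We set
\begin{gather*}
\D=\pa_t+v\cdot\na_x,\qquad E=1+\tfrac12|v|^2+\Phi(x),\\
B=-\na\Phi+(a-b|v|^2)v,\qquad F[f]=\beta(u-v)+L[f],
\end{gather*}
so that \eqref{eq:main} reads
\begin{equation}\label{eq:short}
\D f+\Div_v\big((B+F[f])f\big)=\sigma\Delta_vf .
\end{equation}
When no variable is displayed, $\int$ is an integral over phase space and $\iint$ also includes time. We write $z_\pm=\max(\pm z,0)$.

If $f$ is a measure, $\rho$ is its $x$-marginal and $u(x)$ is the conditional mean of $v$ given $x$. By Jensen's inequality,
\begin{equation}\label{eq:FL2}
\int|F[f]|^2f\le C\int|v|^2f ,
\end{equation}
where $C$ depends on $\beta$, $K_0$ and the mass. A \emph{weak solution} is a narrowly continuous family $(f(t))_{t\ge0}$ of finite non-negative measures such that $\int Ef(t)$ is locally bounded and \eqref{eq:short} holds in the sense of distributions. This class contains the solutions of \cite{KMT}.

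\subsection{Main results}

\subsubsection{Existence for measure data}
With noise, the bound on $f_0$, the symmetry of $K_0$ and the confinement can all be dropped.

\begin{theorem}\label{thm:ex}
Let $f_0$ be a non-negative measure with $\int Ef_0<\infty$. Then \eqref{eq:main} has a weak solution with $f(0)=f_0$. Every weak solution belongs to $C((0,\infty);L^1)$, and to $C([0,\infty);L^1)$ if $f_0\in L^1$. If $b=0$ and $f_0\in L^\infty$, there is a solution with $\|f(t)\|_\infty\le e^{Ct}\|f_0\|_\infty$, where $C=d(\beta+\|K_0\|_\infty\int f_0)$.
\end{theorem}

\subsubsection{Uniqueness}

\begin{theorem}\label{thm:un}
Let $f_0$ be as in Theorem \ref{thm:ex}, and assume one of the following:
\begin{itemize}
\item[(i)] $b>0$, $\na^2\Phi$ is bounded, and $\int E^kf_0<\infty$ for some real $k\ge1$ with $k>\beta^2/(\sigma b)$;
\item[(ii)] $\sum_{k=1}^\infty\big(\int E^kf_0\big)^{-1/k}=\infty$.
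\end{itemize}
Then the weak solution $f$ is unique. Moreover, if $f^n$ are weak solutions whose data have bounded energy and converge narrowly to $f_0$, then $f^n(t)\to f(t)$ in $L^1$ for every $t>0$.
\end{theorem}

In particular, if $\sigma b>\beta^2$ and $\na^2\Phi$ is bounded, then \eqref{eq:main} is well posed for \emph{all} measures of finite energy. Condition (ii) needs no friction, and it holds if $\int e^{cE}f_0<\infty$ for some $c>0$.

The proof uses a symmetrized form of the relative entropy inequality for two Fokker-Planck equations (see \cite{BRS}). The symmetrized form weights the difference of the forces by the smaller of the two solutions, so vacuum causes no difficulty. Large velocities are handled by an argument of Osgood type. Exponential moments were used for a similar purpose, with nonlocal alignment, in \cite{BCC}.

\subsubsection{Non-uniqueness without friction}
When $b=0$, no amount of smoothness or polynomial decay can replace (ii).

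\begin{theorem}\label{thm:non}
Let $d\ge1$, $\beta>0$, $\sigma>0$, $a=b=0$ and $K_0=0$. Let $\Phi(x)=\Phi_1(x_1)+\Phi_2(x_2,\dots,x_d)$ with $\Phi_1'$ bounded. Then there is a non-negative Schwartz function $f_0$ for which \eqref{eq:main} has a continuum of distinct weak solutions, all satisfying
$$
f\in C([0,T];L^1(\R^{2d}))\cap L^\infty((0,T)\times\R^{2d}),\qquad\sup_{t\le T}\int E^kf(t)<\infty
$$
for all finite $T$ and $k$.
\end{theorem}

The choice $\Phi=\sum_i(1+x_i^2)^{1/2}$ meets the hypotheses of \cite[Theorem 1.1]{KMT}. The choice $\Phi=0$ gives the equation $\D f=\Div_v(\sigma\na_vf+\beta(v-u)f)$.

The datum is a sum of infinitely many clouds. Cloud $n+1$ is much lighter and faster than cloud $n$, and overtakes it at a time $t_n$, with $t_n\downarrow0$. At that moment the light cloud is focused on a short interval and the heavy one is spread out, so that their densities are comparable. The whole of cloud $n$ then receives a kick which depends on the density profile of cloud $n+1$. This kick determines the profile of cloud $n$ when it focuses in turn, at time $t_{n-1}$. The map from one profile to the next has two fixed points, and the datum does not select one of them.

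An infinite chain of collisions was used by Bressan and Nguyen \cite{BN} to prove non-uniqueness for sticky particles. For recent non-uniqueness results on the Boltzmann and Vlasov-Poisson equations, see \cite{OAI,VP}.

\begin{remark}
Two questions are left open. The first is the exact tail threshold for uniqueness when $b=0$. In our example the logarithm of the mass with speed above $R$ is of order $-(\log R)^{5/4}$, while (ii) asks for nearly Gaussian tails. The second is whether finite energy suffices when $0<\sigma b\le\beta^2$.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

The estimates of this section hold for every weak solution $f$, on any bounded interval $[0,T]$. We fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
$$
\chi_R=\chi(E/R)\chi(|x|/R),\qquad \G\psi=\D\psi+(B+L[f])\cdot\na_v\psi+\sigma\Delta_v\psi .
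$$
We have $|L[f]|\le C(1+|v|)$ and $\G E=a|v|^2-b|v|^4+v\cdot L[f]+d\sigma$. Hence, for $R\ge1$,
\begin{equation}\label{eq:cut}
E|\na_v\chi_R|^2\le C,\qquad E|\G\chi_R|\le C(E+b|v|^4),
\end{equation}
and both left-hand sides tend to $0$ pointwise as $R\to\infty$. We will also use the convex function
$$
\varphi(z)=\log(1+e^z),\qquad z_+\le\varphi(z)\le e^z,\qquad 0\le\varphi''\le\varphi'\le\min(1,\varphi).
$$

\subsection{Convex test functions}
Local alignment can only decrease a moment that is convex in $v$.

\begin{lemma}\label{lem:convex}
The mass of $f$ is constant. Let $\psi(t,x,v)$ be smooth and convex in $v$, with $0\le\psi\le CE$ and $|\na_v\psi|^2\le CE$. If $\G\psi\le h$, where $0\le h\le CE$, then
$$
\int\psi f(t)\le\int\psi f(0)+\int_0^t\!\!\int hf .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, $|\G\chi_R|\le CE$. Testing with $\chi_R$ and letting $R\to\infty$ thus gives conservation of mass. The same cutoff allows us to test with the bounded function $\gamma(E)=\int_0^E\chi(e/R)\,de$. Since $\G\gamma(E)\le CE-b|v|^4\chi(E/R)$, uniformly in $R$, we find $b\iint|v|^4f<\infty$.

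We now test with $\psi\chi_R$. The terms in which $\chi_R$ is differentiated tend to zero, by \eqref{eq:cut} and dominated convergence. Finally, convexity and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\int(u-v)\cdot\na_v\psi\,f\le\int\big(\psi(t,x,u)-\psi(t,x,v)\big)f\le0 . \qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:mom}
Let $e_k(t)=(\int E^kf(t))^{1/k}$. Then $e_k(t)\le C(e_k(0)+k)$ for all real $k\ge1$, with $C$ independent of $k$. For $k=1$, $C$ depends only on $T$, the mass and the coefficients.
\end{lemma}

\begin{proof}
For $k=1$, take $\psi=E$ and use $\int|v||L[f]|f\le C\int Ef$. For $k>1$, take $\psi=\gamma(E)$, where $\gamma(0)=\gamma'(0)=0$ and $\gamma''(e)=k(k-1)e^{k-2}\chi(e/R)$. Then $e\gamma''\le(k-1)\gamma'$, $e\gamma'\le k\gamma$ and $\gamma\le e^k$. Therefore
$$
\G\psi\le Ck\psi+Ck^2\psi^{1-1/k}\le Ck(\psi+k^k).
$$
Gronwall's lemma and the limit $R\to\infty$ give $\int E^kf(t)\le e^{Ckt}\int(E^k+k^k)f_0$.
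\end{proof}

\subsection{The effect of friction}
Friction drives all velocities towards the approximate terminal velocity
$$
w(x)=-b^{-1/3}(1+|\na\Phi|^2)^{-1/3}\na\Phi .
$$

\begin{lemma}\label{lem:fric}
Let $b>0$, let $\na^2\Phi$ be bounded, and set $Y=|v-w(x)|^2$. For every $\kappa>2/b$ there is $C$ such that
$$
\int\Big(Y-\frac\kappa t-N\Big)_+f(t)\le Ce^{-N}\qquad\text{for all }N\ge0,\ 0<t\le T .
$$
\end{lemma}

\begin{proof}
The field $w$ is smooth and Lipschitz, and $\big|b|w|^2w+\na\Phi\big|\le1$. Since $\Phi\ge0$ has a bounded Hessian, $|\na\Phi|^2\le C\Phi$, and so $Y\le CE$. The identity
$$
2(|v|^2v-|w|^2w)\cdot(v-w)=(|v|^2+|w|^2)Y+(|v|^2-|w|^2)^2
$$
gives $\G Y\le-b(|v|^2+|w|^2)Y+C(1+|v|)\sqrt Y+C$. Fix $b'\in(1/\kappa,b/2)$. As $|v|^2+|w|^2\ge Y/2$, Young's inequality yields $\G Y+4\sigma Y\le-b'Y^2+C$.

Let $s=t+\eps$ and $\psi=\varphi(Y-\kappa/s-N)$. Then
$$
\G\psi\le\varphi'(Y-\kappa/s-N)\,\big(\kappa s^{-2}-b'Y^2+C\big).
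$$
The last factor is positive only if $Y\le\sqrt{\kappa/b'}/s+C$. Since $\sqrt{\kappa/b'}<\kappa$, the first factor is then at most $Ce^{-N-c/s}$ with $c>0$. Hence $\G\psi\le Ce^{-N}$, uniformly in $\eps$. We apply Lemma \ref{lem:convex} and let $\eps\to0$. The initial term vanishes by dominated convergence.
\end{proof}

\section{Existence of solutions (Proof of Theorem \ref{thm:ex})}

\subsection{Approximate solutions}
Fix a time step $\tau\in(0,1]$. Immediately after each time $j\tau$, $j\ge0$, we push $f$ forward by the map
$$
(x,v)\mapsto\big(x,\,v+\tau F[f(j\tau)](x,v)\big).
$$
On $(j\tau,(j+1)\tau]$ we evolve it by the diffusion $dX=V\,dt$, $dV=B\,dt+\sqrt{2\sigma}\,dW$. This diffusion does not explode, since its generator applied to $E$ is at most $CE$. We call the result a \emph{$\tau$-solution}. By a $0$-solution we mean a weak solution.

For smooth compactly supported $\psi$, a $\tau$-solution satisfies
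\begin{equation}\label{eq:scheme}
\begin{split}
\Big[\int\psi f\Big]_s^t={}&\int_s^t\!\!\int(\D\psi+B\cdot\na_v\psi+\sigma\Delta_v\psi)f\\
&+\sum_{s\le j\tau<t}\int\big(\psi(j\tau,x,v+\tau F)-\psi(j\tau,x,v)\big)f(j\tau).
\end{split}
\end{equation}
By \eqref{eq:FL2}, each step multiplies $\int Ef$ by at most $1+C\tau$. The energy is therefore bounded on $[0,T]$, uniformly in $\tau$.

Suppose that $b=0$. For each Brownian path the flow of the diffusion has Jacobian $e^{dat}\ge1$, so it does not increase $\|f\|_\infty$. The push-forward is affine in $v$, and for small $\tau$ it multiplies $\|f\|_\infty$ by at most $(1-\tau\beta-\tau\|K_0\|_\infty\int f_0)^{-d}$. Theorem \ref{thm:ex} is thus a consequence of the next lemma.

\subsection{Compactness}

\begin{lemma}\label{lem:comp}
Let $f^n$ be $\tau_n$-solutions, with $0\le\tau_n\to0$, whose data have bounded energy and converge narrowly to $f_0$. Then a subsequence converges narrowly, locally uniformly in time, to a weak solution $f$ with datum $f_0$. Moreover $f^n(t_n)\to f(t)$ in $L^1$ whenever $t_n\to t>0$, provided that $t_n\in\tau_n\mathbb N$ if $\tau_n>0$. Every weak solution has the continuity stated in Theorem \ref{thm:ex}.
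\end{lemma}

\begin{proof}
The energies are locally bounded, by the above and Lemma \ref{lem:mom}. This gives tightness in $v$, and testing with $\chi(|x|/R)$ gives tightness in $x$. For $\psi\in C_c^\infty(\R^{2d})$ we have $|\int\psi(f^n(t)-f^n(s))|\le C(|t-s|+\tau_n)$. Narrow convergence of a subsequence follows.

For strong convergence we use the smoothing of the Kolmogorov equation, as in \cite{BD}. Let $P_h$ be the semigroup of $\D f=\sigma\Delta_vf$. It has a Gaussian kernel, and its adjoint satisfies $\|\na_vP_h^*\psi\|_\infty\le Ch^{-1/2}\|\psi\|_\infty$. Testing with $\chi_RP^*_{t_n-s}\psi$, $\psi\in C_c^\infty$, we get
\begin{equation}\label{eq:duh}
\big\|\chi_Rf^n(t_n)-P_h\big(\chi_Rf^n(t_n-h)\big)\big\|_{TV}\le C_R\sqrt h,\qquad0<h\le\min(t_n,1).
\end{equation}
Indeed, the sum in \eqref{eq:scheme} is at most $C_R\|\psi\|_\infty\sum_{1\le j\le h/\tau_n}\tau_n(j\tau_n)^{-1/2}$. Letting $h\to0$ shows that $f^n(t_n)\in L^1$. For fixed $h$, the second term in \eqref{eq:duh} converges in $L^1$. By tightness, $f^n(t_n)$ is therefore a Cauchy sequence in $L^1$. Applied to a constant sequence, this proves that weak solutions are continuous in $L^1$ for $t>0$. If $f_0\in L^1$, continuity at $t=0$ follows from \eqref{eq:duh} with $h=t_n$.

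It remains to identify the limit of the force. We argue at the times $t_n\to t>0$, and treat the vacuum separately as in \cite{KMT}. By the energy bound, $(1+|v|)f^n\to(1+|v|)f$ in $L^1$. Hence $L[f^n]f^n\to L[f]f$ in $L^1$, and $u^n\to u$ locally in measure on $\{\rho>0\}$. For every Borel set $S$,
$$
\int_S|u^n|f^n\le C\Big(\int_Sf^n\Big)^{1/2}.
$$
So $u^nf^n$ is tight, uniformly integrable, and tends to $0$ on $\{\rho=0\}$. Thus $F[f^n]f^n\to F[f]f$ in $L^1$. By \eqref{eq:FL2}, each term of the sum in \eqref{eq:scheme} equals $\tau_n\int F\cdot\na_v\psi\,f^n+O(\tau_n^2)$. Dominated convergence in time now shows that $f$ solves \eqref{eq:short}.
\end{proof}

\begin{remark}\label{rem:comp}
Suppose that $f_0$ is a finite sum of non-negative $L^1$ functions. Each summand can be carried along by the same maps and the same diffusion, and the proof above applies to it. We obtain a solution $f=\sum f_k$, in which each $f_k\in C([0,\infty);L^1)$ is non-negative and solves the linear equation $\D f_k+\Div_v((B+F[f])f_k)=\sigma\Delta_vf_k$.
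\end{remark}

\section{Uniqueness of solutions (Proof of Theorem \ref{thm:un})}

Let $f$ and $g$ be weak solutions with the same datum $f_0\neq0$. We write $h=f+g$ and $f-g=rh$, so that $|r|\le1$. The function
$$
\Psi(y,z)=y\log\frac{2y}{y+z}+z\log\frac{2z}{y+z}
$$
is convex and homogeneous of degree one, and $0\le\Psi\le y+z$. It defines the Jensen-Shannon divergence
$$
\mathcal J(t)=\int\Psi\Big(\frac{1+r}2,\frac{1-r}2\Big)h(t)\ \ge\ \frac12\int r^2h(t).
$$
We need two lemmas. The first is proved at the end of the section.

\begin{lemma}\label{lem:JS}
We have
$$
\mathcal J(t)\le Z(t):=\frac1{16\sigma}\int_0^t\!\!\int(1-r^2)\,|F[f]-F[g]|^2\,h .
$$
\end{lemma}

Let $\langle\cdot\rangle$ denote the conditional mean given $x$ under $h(t)$, and let $\vartheta=\langle|v-\langle v\rangle|^2\rangle$.

\begin{lemma}\label{lem:cov}
The local velocities of $f$ and $g$ satisfy
$$
\frac14\int(1-r^2)|u_f-u_g|^2h\le\int\vartheta r^2h .
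$$
\end{lemma}

\begin{proof}
Only the points $x$ with $|\langle r\rangle|<1$ contribute to the left-hand side. At such points,
$$
u_f-u_g=\frac{\langle v(1+r)\rangle}{1+\langle r\rangle}-\frac{\langle v(1-r)\rangle}{1-\langle r\rangle}
=2\,\frac{\langle vr\rangle-\langle v\rangle\langle r\rangle}{1-\langle r\rangle^2}.
$$
Since $\langle1-r^2\rangle\le1-\langle r\rangle^2$, the Cauchy-Schwarz inequality gives
\[
\tfrac14\langle1-r^2\rangle|u_f-u_g|^2\le\vartheta\,\frac{\langle r^2\rangle-\langle r\rangle^2}{1-\langle r\rangle^2}\le\vartheta\langle r^2\rangle . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:un}}
We work on $[0,T]$. The Cauchy-Schwarz inequality and the energy bound give $|L[f]-L[g]|^2\le C(1+|v|^2)\int r^2h$. The two lemmas therefore yield, for every $\eps>0$,
\begin{equation}\label{eq:Z}
\int r^2h\le2Z,\qquad Z'\le\frac{(1+\eps)\beta^2}{4\sigma}\int\vartheta r^2h+C_\eps Z .
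\end{equation}
We have $\int\vartheta^kh\le\int(2E)^kh$. Writing $e_k=e_k(0)$, H\"older's inequality and Lemma \ref{lem:mom} give
\begin{equation}\label{eq:Zk}
Z'\le C(e_k+k)Z^{1-1/k},
\end{equation}
with $C$ independent of $k\ge1$.

Assume (i). Then \eqref{eq:Zk} gives $Z(t)\le Ct^k$. Choose $\kappa>2/b$ and $\eps>0$ such that
$$
k':=\frac{(1+\eps)\beta^2\kappa}{2\sigma}<k .
$$
For every $N\ge0$ we have $\vartheta\le\langle Y\rangle\le\kappa/t+N+\langle(Y-\kappa/t-N)_+\rangle$. By \eqref{eq:Z} and Lemma \ref{lem:fric},
$$
Z'\le\Big(\frac{k'}t+C(N+1)\Big)Z+Ce^{-N}.
$$
Take $N=N_0+k'|\log t|$. The function $z=t^{-k'}Z$ satisfies $z(0+)=0$ and
$$
z'\le C_0(N_0+1+|\log t|)z+C_0e^{-N_0},
$$
with $C_0$ independent of $N_0$. Hence $z(t)\le Ce^{(C_0t-1)N_0}$. Letting $N_0\to\infty$, we get $z=0$ on $(0,1/C_0]$. Repeating the argument on successive intervals of this length gives $Z=0$ on $[0,T]$.

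Assume (ii). The sequence $e_k(\int f_0)^{-1/k}$ is non-decreasing, so Cauchy's condensation test shows that $\sum(e_k+k)^{-1}=\infty$. By \eqref{eq:Zk}, $Z$ needs a time at least $c/(e_k+k)$ to grow from $e^{-k-1}$ to $e^{-k}$. Since $Z(0)=0$, again $Z=0$.

In both cases $f=g$. The last assertion of the theorem follows from uniqueness and Lemma \ref{lem:comp}. \qed

\subsection{Proof of Lemma \ref{lem:JS}}
Let $j_\eps$ be a standard mollifier on $\R^{2d}$. For a time-dependent measure $\mu$, let
\begin{equation}\label{eq:moll}
\mu^\eps(t)=\mu(t)\star\big[(x,v)\mapsto j_\eps(x-tv,v)\big].
\end{equation}
This operation commutes with $\D$ and $\na_v$. Hence $\tilde f=f^\eps+\eps$ solves $\D\tilde f+\Div_vJ_f=\sigma\Delta_v\tilde f$, where $J_f=((B+F[f])f)^\eps$. We define $\tilde g$ and $J_g$ in the same way.

Let $V(t,x,v)$ be a continuous, compactly supported vector field. Locally uniformly,
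$$
J_f-(B+V)\tilde f=\big((F[f]-V)f\big)^\eps+o(1)f^\eps+O(\eps).
$$
By the Cauchy-Schwarz inequality, for each compact set $S\subset[0,t]\times\R^{2d}$,
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\iint_S\frac{|J_f-(B+V)\tilde f|^2}{\tilde f}\le\int_0^t\!\!\int|F[f]-V|^2f .
\end{equation}

Evaluate $\Psi$ and its derivatives at $(\tilde f,\tilde g)$, and set $\xi=\na_v\log(\tilde f/\tilde g)$. The chain rule gives
\begin{align*}
\frac d{dt}\int\chi_R\Psi={}&\int\Psi\,(\D\chi_R+B\cdot\na_v\chi_R+\sigma\Delta_v\chi_R)\\
&+\int\na_v\chi_R\cdot\big(\Psi_y(J_f-B\tilde f)+\Psi_z(J_g-B\tilde g)\big)\\
&+\int\chi_R\frac{\tilde f\tilde g}{\tilde f+\tilde g}\Big[\Big(\frac{J_f}{\tilde f}-\frac{J_g}{\tilde g}\Big)\cdot\xi-\sigma|\xi|^2\Big].
\end{align*}
We integrate in time, and let $\eps\to0$ and then $R\to\infty$. The first term vanishes in the limit by \eqref{eq:cut}. So does the second, by \eqref{eq:limsup} with $V=0$ and the bound $y\Psi_y^2+z\Psi_z^2\le C(y+z)$. The last integrand is at most
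$$
\frac{\chi_R}{4\sigma}\frac{\tilde f\tilde g}{\tilde f+\tilde g}\Big|\frac{J_f}{\tilde f}-\frac{J_g}{\tilde g}\Big|^2
\le\frac{\chi_R}{4\sigma}\Big(\frac{|J_f-(B+V)\tilde f|^2}{\tilde f}+\frac{|J_g-(B+V)\tilde g|^2}{\tilde g}\Big).
$$
The convex functional $\int\chi_R\Psi$ vanishes at time $0$ and is weakly lower semicontinuous. Hence
$$
4\sigma\mathcal J(t)\le\int_0^t\!\!\int|F[f]-V|^2f+\int_0^t\!\!\int|F[g]-V|^2g .
$$
By density this holds for every $V\in L^2(h\,dt)$. The choice $V=\frac{1+r}2F[f]+\frac{1-r}2F[g]$ gives the lemma. \qed

\section{Non-uniqueness of solutions (Proof of Theorem \ref{thm:non})}\label{sec:non}

It suffices to treat $d=1$. Indeed, when $K_0=0$ and $a=b=0$, the tensor product of a solution in $(x_1,v_1)$ and a solution in the remaining variables is again a solution, because its local velocity is the pair of the two local velocities. For the second factor we take a fixed bounded solution with a nonzero $C_c^\infty$ datum. From now on $d=1$ and $\Phi'$ is bounded. Constants depend only on $\beta$, $\sigma$ and $\|\Phi'\|_\infty$.

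\subsection{The map between profiles}
Each cloud will have two parts of different densities. Let
$$
\phi(s)=\frac1{\pi\cosh s},\qquad I_1=[1,2],\quad\alpha_1=1,\qquad I_2=[2,4],\quad\alpha_2=\tfrac12 .
$$
Note that $\int\phi=\alpha_i|I_i|=1$ and $|\phi'|,|\phi''|\le\phi$. For $y\in\R^2$ we set
$$
Q(s)=\phi(s-y_1)+\phi(s-y_2),\qquad\theta_i=\frac{Q}{Q+\alpha_i}.
$$

\begin{lemma}\label{lem:fixed}
There exist $G>0$ and $c\in\R^2$ such that the system
\begin{equation}\label{eq:fixed}
y_i=c_i+G\int_\R\theta_i(s)\,ds,\qquad i=1,2,
\end{equation}
has two distinct solutions.
\end{lemma}

\begin{proof}
The integrals depend only on $z=y_2-y_1$. Their difference is
$$
H(z)=\int(\theta_2-\theta_1)\,ds=\int\gamma(Q)\,ds,\qquad\gamma(Q)=\frac Q{(2Q+1)(Q+1)} .
$$
We have $H(0)=\int\gamma(2\phi)<2\int\gamma(\phi)=\lim_{z\to\infty}H(z)$. Choose $z_*>0$ with $H(z_*)>H(0)$, and set $G=z_*/(H(z_*)-H(0))$ and $c=(0,-GH(0))$. Both $z=0$ and $z=z_*$ satisfy $z=c_2-c_1+GH(z)$. Each of them gives a solution of \eqref{eq:fixed}.
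\end{proof}

\subsection{The initial datum}
We define
\begin{gather*}
t_n=2^{-n^2},\qquad\Delta_n=t_{n-1}-t_n,\qquad\delta_n=t_n^{1/4},\qquad N_n=2^{n^4},\qquad r_n=N_n^9,\\
\lambda_{n+1}=\frac{G\lambda_n}{\beta\Delta_n},\qquad\Lambda_n=N_n^4\lambda_{n+1},\qquad m_{n+1}=\frac{m_n}{N_n^4},\qquad\tau_n=\frac{20\Lambda_n}{r_n},
\end{gather*}
with $\lambda_1=m_1=1$. Thus $\lambda_n=2^{n^3/3+O(n^2)}$ and $m_n=2^{-4n^5/5+O(n^4)}$. Cloud $n$ has mass about $2m_n$. It has length of order $\Lambda_n$ at time $t_n$ and of order $\lambda_n$ at time $t_{n-1}$. It travels along the line
$$
X_n(t)=\sum_{1\le k<n}r_k(t-t_k),\qquad U_n=X_n'\in[r_{n-1},2r_{n-1}].
$$
We describe it in the coordinates
$$
p_n=\frac{x+(t_n-t)v-X_n(t_n)}{\Lambda_n},\qquad q_n=\frac{x+(t_{n-1}-t)v-X_n(t_{n-1})}{\lambda_n}.
$$
They satisfy $\D p_n=\D q_n=0$, $\;dp_n\,dq_n=\Delta_n(\Lambda_n\lambda_n)^{-1}dx\,dv$, and
\begin{equation}\label{eq:inv}
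x-X_n(t)=\frac{(t_{n-1}-t)\Lambda_np_n+(t-t_n)\lambda_nq_n}{\Delta_n},\qquad
v-U_n=\frac{\lambda_nq_n-\Lambda_np_n}{\Delta_n}.
\end{equation}

Let $n$ be large. Shorten $I_i$ by $2\delta_n$ at each end, and let $A_{n,i}$ be $\alpha_i$ times the convolution of the indicator of this interval with $\delta_n^{-2}\phi(\cdot/\delta_n^2)$. Then
$$
|A_{n,i}'|\le\delta_n^{-2}A_{n,i},\qquad|A_{n,i}''|\le\delta_n^{-4}A_{n,i},\qquad\|A_{n,i}-\alpha_i1_{I_i}\|_{L^1}\le C\delta_n .
$$
Fix $\chi_0\in C_c^\infty((0,5);[0,1])$ equal to $1$ on $[1,4]$. For $z\in\R^2$, let
$$
\Gamma_n^z=\frac{m_n\Delta_n}{\Lambda_n\lambda_n}\sum_{i=1}^2A_{n,i}(p_n)\phi(q_n-z_i),\qquad
f^z_{n,0}=\chi_0(p_n)\,\chi\Big(\frac{|q_n|}{n^2}\Big)\,\Gamma_n^z\,\Big|_{t=0}.
$$
By \eqref{eq:inv}, on the support of $f_{n,0}^z$ we have
\begin{equation}\label{eq:size}
|v-U_n|+|x+tv-X_n(t)|\le N_n^{4+o(1)},\qquad0\le t\le1 .
\end{equation}
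Our datum is
$$
f_0=\sum_{n\ge n_0}f^c_{n,0},
$$
with $n_0$ large. The $n$th term is supported in $|x|+|v|\le N_n^{10}$, and its derivatives of order $j$ are $O(m_nN_n^{C_j})$. Since $m_n$ decays faster than any power of $N_n$, $f_0$ is a Schwartz function.

\subsection{Finite chains}
Let $y$ be one of the two solutions given by Lemma \ref{lem:fixed}, and let $M>n_0$. We stop the chain at cloud $M$, which we prepare in the state $y$:
$$
f_0^{M,y}=\sum_{n_0\le n<M}f^c_{n,0}+f^y_{M,0}.
$$
Let $f=\sum_{n=n_0}^Mf_n$ be the bounded solution given by Remark \ref{rem:comp}. We compare $f_M$ with $g_M=\Gamma_M^y$. For $n<M$ we compare $f_n$ with $g_n=g_n^1+g_n^2$, where
$$
g_n^i=\frac{m_n\Delta_n}{\Lambda_n\lambda_n}A_{n,i}(p_n)\,\phi\Big(q_n-c_i-G\int_{s_n}^\infty\theta_i\Big),\qquad s_n=\frac{x-X_{n+1}(t)}{\lambda_{n+1}} .
$$
By \eqref{eq:fixed}, $g_n$ changes from $\Gamma_n^c$ to $\Gamma_n^y$ as cloud $n+1$ goes by. The relative error is
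$$
\eps_n=\frac1{m_n}\sup_{0\le t\le t_{n-1}+\tau_{n-1}}\|f_n(t)-g_n(t)\|_{L^1},\qquad\eps_{M+1}=0 .
$$
The following proposition is proved in Section \ref{sec:coll}.

\begin{proposition}\label{prop:step}
There is a constant $C$, independent of $n_0$ and $M$, such that for $n_0$ large enough,
$$
\eps_n\le C(\eps_{n+1}+\delta_n),\qquad n_0\le n\le M .
$$
\end{proposition}

\subsection{End of the proof of Theorem \ref{thm:non}}
Proposition \ref{prop:step} gives
$$
\eps_{n_0}\le\sum_{n\ge n_0}C^{n-n_0+1}2^{-n^2/4},
$$
which tends to $0$ as $n_0\to\infty$. The clouds $n>n_0$ have total mass $o(m_{n_0})$. So at time $T=t_{n_0-1}$ the solution with datum $f_0^{M,y}$ is within $o(m_{n_0})$ of $\Gamma^y_{n_0}(T)$ in $L^1$, uniformly in $M$.

Let $y\neq y'$ be the two solutions from Lemma \ref{lem:fixed}, and let $S=\{\Gamma_{n_0}^y(T)>\Gamma_{n_0}^{y'}(T)\}$. As $n_0\to\infty$,
$$
\frac1{m_{n_0}}\int_S\big(\Gamma_{n_0}^y-\Gamma_{n_0}^{y'}\big)(T)\longrightarrow\frac12\sum_i\|\phi(\cdot-y_i)-\phi(\cdot-y_i')\|_{L^1}>0 .
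$$
We fix $n_0$ large. There is then an interval $J$ of positive length, independent of $M$, which lies between the values of $\int_Sf(T)$ for the data $f_0^{M,y'}$ and $f_0^{M,y}$.

The data $\kappa f_0^{M,y}+(1-\kappa)f_0^{M,y'}$, $0\le\kappa\le1$, have compact support. By Theorem \ref{thm:un}(ii) their solutions are unique and depend continuously on $\kappa$. Given $\gamma\in J$, we can therefore choose $\kappa=\kappa_M$ so that $\int_Sf(T)=\gamma$.

As $M\to\infty$ these data converge to $f_0$ in $L^1$, with bounded energy and bounded supremum. Lemma \ref{lem:comp} gives a weak solution with datum $f_0$ and $\int_Sf(T)=\gamma$. It has the stated bounds by Theorem \ref{thm:ex} and Lemma \ref{lem:mom}. Different values of $\gamma$ give different solutions. \qed

\section{Analysis of one collision (Proof of Proposition \ref{prop:step})}\label{sec:coll}

We fix $n$ and replace $(x,v)$ by $(x-X_n(t),v-U_n)$. Each $f_k$ then solves
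\begin{equation}\label{eq:fk}
\D f_k+\pa_v(Ff_k)=\sigma\pa_v^2f_k,\qquad F=\beta(u-v)-\Phi'(x+X_n(t)).
\end{equation}
We drop the index $n$ from $N,r,m,\lambda,\Lambda,\Delta,\delta,\tau,p,q,s,g$ and $A_{n,i}$, but $f$ remains the whole solution. We set
\begin{gather*}
T=t_{n-1},\qquad T'=T-N^{-3},\qquad T^*=T+\tau_{n-1},\qquad W=[t_n-\tau,t_n+\tau],\\
\ell=n^5\lambda,\qquad \eta=x+\ell+(T-t)v,\qquad\bar\eta=x+\ell+(T-t)u .
\end{gather*}
All times below lie in $[0,T^*]$. The collision with cloud $n+1$ takes place during $W$, and $s=(x-r(t-t_n))/\lambda_{n+1}$. If $n=M$, we take $f_{n+1}=0$, $\theta_i=0$ and $W=\emptyset$.

The numbers $T,\delta,\lambda,\lambda_{n+1},\ell$ and $N_{n\pm1}/N$ are all $N^{o(1)}$. Hence $\Lambda=N^{4+o(1)}$, while $\tau$ and $\tau_{n-1}$ are $N^{-5+o(1)}$. We also have $\Delta/T\to1$ and, for large $n$,
\begin{equation}\label{eq:par}
n^5T\le\delta^3,\qquad T\Lambda m_{n+1}\le C\lambda m,\qquad U_n\tau_{n-1}\le40\Lambda .
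\end{equation}

A quantity is \emph{negligible}, and denoted by $\Ng$, if it is $O(mN^{-j})$ for every $j$, uniformly in $t$, $n_0$ and $M$. For example, $me^{-n^5}$, $e^{-1/\delta}$ and $e^{-\ell/2}$ are negligible. The \emph{core} of cloud $n$ is the set $\{0\le p\le5,\ |q|\le n^5\}$. The integral of $(1+|v|)g$ outside the core is negligible. By \eqref{eq:inv},
\begin{equation}\label{eq:core}
|x|\le6\Lambda,\qquad|v|\le N^{4+o(1)},\qquad|\eta|\le2\ell\qquad\text{on the core}.
\end{equation}

\subsection{One-sided bounds}
At time $T$, no line $X_k$ lies to the left of $X_n$. This gives a convex constraint, which the equation preserves up to a negligible error.

\begin{lemma}\label{lem:one}
The integrals $\int\eta_-f$, $\int(v+2U_n)_-f$ and $\int(v-N^{10})_+f$ are negligible. Moreover,
$$
\int(v-N^5)_+f\le CN^5m,\qquad\int(v-N^5)_+f_n\le CtN^5m+\Ng .
$$
\end{lemma}

\begin{proof}
Let $\xi$ be one of $-\eta$, $-v-2U_n$, $v-N^{10}$ and $v-N^5$. It is affine in $v$, with $\D\xi=0$ and $|\pa_v\xi|\le1$. We may test \eqref{eq:fk} with $\varphi(\xi)$, since the datum has compact support and hence $\int|x|f$ is bounded. Arguing as in \eqref{eq:jensen}, we get
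$$
\frac d{dt}\int\varphi(\xi)f\le C\int\varphi(\xi)f,\qquad\frac d{dt}\int\varphi(\xi)f_n\le C\int\varphi(\xi)f .
$$
It remains to bound the initial values.

We claim that $\eta\ge\ell/2$ on the initial support. On cloud $n$, $\eta=\lambda q+\ell$ with $|q|\le2n^2$. On cloud $n-1$, $\eta=\Lambda_{n-1}p_{n-1}+\ell\ge\ell$. For the other clouds the claim follows from \eqref{eq:size}, because
$$
X_k(T)-X_n(T)\ge
\begin{cases}
r_{k-1}\Delta_{k-1}=N_k^{9+o(1)},&k>n,\\
r_{n-2}\Delta_{n-1}=N^{9+o(1)},&k<n-1 .
\end{cases}
$$
Also $v\ge-U_n$ on the initial support, by \eqref{eq:size}. This settles the first two choices of $\xi$.

For $\xi=v-N^5$, the clouds $k\le n$ contribute $\Ng$, and the others at most $C\sum_{k>n}m_kU_k\le Crm_{n+1}=CN^5m$. For $\xi=v-N^{10}$ and any fixed $j$, the clouds $k\le n+j$ contribute $\Ng$, and the others $O(mN^{6-4j})$.
\end{proof}

By Jensen's inequality, the bounds for $f$ also hold with $(u,\bar\eta)$ in place of $(v,\eta)$. In particular,
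\begin{equation}\label{eq:discard}
\int|u|h\le N^{10}\int h+\Ng\qquad\text{whenever }0\le h\le f .
\end{equation}

\subsection{The flux through a cloud}
For $t\le T'$ we introduce the coordinate
$$
\zeta=\frac{T(x+\ell)}{\Lambda(T-t)},\qquad\D\zeta=\frac{T\eta}{\Lambda(T-t)^2}.
$$
By \eqref{eq:inv}, $|\zeta|\le6$ on the core. Since $\eta$ is essentially non-negative, $\zeta$ essentially increases along trajectories, so another cloud can cross cloud $n$ only once. Let $f_*=f-f_n-f_{n+1}$.

\begin{lemma}\label{lem:flux}
We have
\begin{gather}
\sup_{t\le T'}\int_{|\zeta|\le8}f_*\le CN^{-8}m,\qquad\int_0^{T'}\!\!\!\int_{|\zeta|\le7}|\eta|(f_n+f_*)\le C\delta\lambda m,\label{eq:flux1}\\
\int_0^{T'}\!\!\!\int_{|\zeta|\le8}|\eta|f_{n+1}\le C\lambda m,\qquad
\int_{[0,T']\setminus W}\int_{|\zeta|\le8}|\eta|f_{n+1}\le C(\eps_{n+1}+\delta)\lambda m .\label{eq:flux2}
\end{gather}
\end{lemma}

\begin{proof}
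Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,-9]$, $\psi=1$ on $[9,\infty)$ and $\psi'>0$ in between. Let $h$ be a sum of some of the $f_k$. We test its equation with $\psi(\zeta)$ and write $|\eta|=\eta+2\eta_-$. Lemma \ref{lem:one} gives, for $t'<t''\le T'$,
\begin{equation}\label{eq:mono}
\frac1{CT\Lambda}\int_{t'}^{t''}\!\!\!\int_{|\zeta|\le8}|\eta|h\le\Big[\int\psi(\zeta)h\Big]_{t'}^{t''}+\Ng .
\end{equation}

The clouds $k<n$ start in $\{\zeta>9\}$, since $X_k(0)-X_n(0)\ge r_{n-1}T$. By \eqref{eq:mono} and conservation of their mass, their contributions to \eqref{eq:flux1} are negligible. The clouds $k\ge n+2$ have mass at most $CN^{-4}m_{n+1}$. By \eqref{eq:mono} and \eqref{eq:par}, the bounds for $f_*$ follow, even on $\{|\zeta|\le8\}$. The first bound in \eqref{eq:flux2} is obtained in the same way.

At the times $t_n\pm\tau$, \eqref{eq:inv} shows that $\zeta=\pm20+o(1)$ on the core of cloud $n+1$. Therefore
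$$
\int\psi(\zeta)f_{n+1}(t_n-\tau)+\int(1-\psi(\zeta))f_{n+1}(t_n+\tau)\le2\eps_{n+1}m_{n+1}+\Ng .
$$
Applying \eqref{eq:mono} before and after $W$ gives the second bound in \eqref{eq:flux2}.

It remains to treat $f_n$. It starts in $\{\zeta\ge-6\}$, so the same argument with a shifted and rescaled $\psi$ shows that its mass in $\{\zeta\le-8\}$ is negligible. We test \eqref{eq:fk} with $\eta\chi(\zeta-6)$. Since $\D(\eta\chi(\zeta-6))=\eta\chi'\D\zeta\le0$,
$$
\frac d{dt}\int\eta\chi(\zeta-6)f_n\le\beta\int\chi(\zeta-6)(\bar\eta-\eta)f_n+Cm .
$$
Where $\zeta<-8$ we have $\bar\eta-\eta\le|u|+\eta_-$, and the contribution is negligible by \eqref{eq:discard}. Where $|\zeta|\le8$ we use
$$
\int(\bar\eta-\eta)f_n\,dv=\frac{\rho_n}\rho\int\eta(f-f_n)\,dv-\Big(1-\frac{\rho_n}\rho\Big)\int\eta f_n\,dv
\le\int\big(|\eta|(f-f_n)+\eta_-f_n\big)dv,
$$
with $\rho_k=\int f_k\,dv$. The bounds already proved now give $\int_{\zeta\le7}|\eta|f_n\le C\ell m$ for $t\le T'$. As $T\ell\le\delta\lambda$, this completes \eqref{eq:flux1}.
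\end{proof}

\subsection{The densities during the collision}
During $W$ both clouds have density of order $\mu=m/\Lambda=m_{n+1}/\lambda_{n+1}$.

\begin{lemma}\label{lem:dens}
For $t\in W$,
\begin{gather}
\int|\rho_{n+1}-\mu Q(s)|\,dx+\frac1r\int|v-r|f_{n+1}\le C(\eps_{n+1}+\delta)m_{n+1},\label{eq:dens1}\\
\int g\,dv=\mu\sum_iA_i(x/\Lambda)+O(\mu N^{-4})\qquad\text{for }|x|\le6\Lambda .\label{eq:dens2}
\end{gather}
\end{lemma}

\begin{proof}
On the core of cloud $n+1$ we have $s_{n+1}\le-N$. So $\|g_{n+1}-\Gamma_{n+1}^y\|_{L^1}$ is negligible, by \eqref{eq:fixed}. By \eqref{eq:inv},
$$
s=(1+O(N^{-4}))\,q_{n+1}+O(N^{-1/2})\,p_{n+1},
$$
with coefficients depending only on $t$. The distribution of $s$ under $\Gamma^y_{n+1}$ is therefore within $C\delta m_{n+1}$ of $m_{n+1}Q(s)\,ds=\mu Q(s)\,dx$ in total variation. This bounds the first term in \eqref{eq:dens1}.

For the second term, $v'=v-r$ is the velocity in the frame of cloud $n+1$, and
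$$
|v'|\le N_{n+1}^5+(v'-N_{n+1}^5)_++(v'+2U_{n+1})_-+2U_{n+1}1_{\{v'<-N_{n+1}^5\}} .
$$
By Lemma \ref{lem:one} at the index $n+1$, the first three terms have integral at most $CN_{n+1}^5m_{n+1}\le\delta rm_{n+1}$ against $f_{n+1}$. The set in the last term misses the core of cloud $n+1$, so its mass is at most $\eps_{n+1}m_{n+1}+\Ng$. Since $U_{n+1}\le2r$, \eqref{eq:dens1} follows.

Finally, fix $t\in W$ and $|x|\le6\Lambda$. Then $s$ is fixed, $dv=\lambda\,dq/(T-t)$, and
\begin{equation}\label{eq:px}
|p-x/\Lambda|\le N^{-5+o(1)}(1+|q|).
\end{equation}
As $A_i$ is $\delta^{-2}$-Lipschitz and $\Delta/(T-t)=1+O(N^{-4})$, we get \eqref{eq:dens2}.
\end{proof}

\subsection{The $L^1$ estimate}
We use the following form of Kato's inequality, whose proof is postponed to the end of the section. Let $\mathcal R=\D g+\pa_v(Fg)-\sigma\pa_v^2g$.

\begin{lemma}\label{lem:kato}
Let $\omega(t,x)\ge0$ be smooth and bounded, with bounded gradient. Then
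$$
\Big[\int\omega|f_n-g|\Big]_{t'}^{t''}\le\int_{t'}^{t''}\Big(\int|f_n-g|\,\D\omega+2\int_{f_n>g}\omega|\mathcal R|+\int\omega\Big|\int\D g\,dv\Big|dx\Big)dt .
$$
\end{lemma}

We regard $g^i$ as a function of $(p,q,s)$. Since $G/\lambda_{n+1}=\beta\Delta/\lambda$,
\begin{equation}\label{eq:dg}
\D g^i=\frac{\beta\Delta}\lambda\theta_i(s)(v-r)\pa_qg^i,\qquad
\pa_vg^i=\frac{T-t}\lambda\pa_qg^i+\frac{t_n-t}\Lambda\pa_pg^i .
\end{equation}
We have $|\pa_qg^i|\le g^i$, $|\pa_pg^i|\le\delta^{-2}g^i$ and $|\pa_vg|+|\pa_v^2g|\le Cg$. Hence
$$
|\mathcal R|\le Cg+C\sum_{i=1}^2(R_0+R_i)g^i,
$$
where
$$
R_0=\frac{T|u-v|}{\delta^2\Lambda},\qquad R_i=\frac{|(T-t)(u-v)-\Delta\theta_i(s)(r-v)|}\lambda .
$$

Call a term \emph{admissible} if its integral is at most $C(\eps_{n+1}+\delta)m$. The term $Cg$ is admissible. By \eqref{eq:discard}, the part of $\{f_n>g\}$ outside the core contributes $\Ng$. Let $\mathcal S$ be the part inside the core. On $\mathcal S$ we may bound $g^i$ by $f_n$ or by $f$.

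For $t\notin W$ we have $|s|\ge14N^4$ on the core. At such times $\int|\D g|$ and the contribution of the term $\theta_i(s)(r-v)$ to $R_i$ are negligible. For the same reason $\|g(0)-\Gamma_n^c(0)\|_{L^1}=\Ng$ if $n<M$. For all $n\le M$ we thus have
\begin{equation}\label{eq:init}
\|f_n(0)-g(0)\|_{L^1}\le C\delta m .
\end{equation}

\emph{1. The times $t\le T'$.} We have $(T-t)(u-v)=\bar\eta-\eta$, and by Jensen's inequality
$$
\int_{\mathcal S}|\bar\eta-\eta|\,g\le2\int_{|\zeta|\le6}|\eta|f .
$$
By Lemma \ref{lem:flux}, $R_ig^i$ is admissible on $[0,T']\setminus W$. Since $R_0\le N^{-1+o(1)}|\bar\eta-\eta|$, the term $R_0g$ is admissible on all of $[0,T']$.

\smallskip
\emph{2. The times $T'\le t\le T^*$.} Now $|x|+\ell\le N^{1+o(1)}$ on the core. Lemma \ref{lem:one} gives $\int u_+f_n\le CN^5m$. For the negative part we use
$$
u_-\le\frac{|x|+\ell+\bar\eta_-}{T-t}\quad(t<T),\qquad\quad u_-\le2U_n+(u+2U_n)_- .
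$$
By Lemma \ref{lem:one} and \eqref{eq:core}, the function $K(t)=\int_{\mathcal S}|u-v|g$ satisfies
$$
K(t)\le
\begin{cases}
CN^5m+N^{1+o(1)}m/(T-t),&T'\le t\le T-\tau_{n-1},\\
CU_nm,&|t-T|\le\tau_{n-1}.
\end{cases}
$$
Using \eqref{eq:par}, we get $\int_{T'}^{T^*}K\,dt\le C\Lambda m$ and $\int_{T'}^{T^*}|T-t|K\,dt\le N^{-1+o(1)}m$. Since $T\le\delta^3$, both $R_0g$ and $R_ig^i$ are admissible on $[T',T^*]$.

\smallskip
\emph{3. The collision.} Let $t\in W$. By \eqref{eq:px}, the mass of $g^i$ outside $\{x\in\Lambda I_i\}$ is negligible. By \eqref{eq:discard} we may therefore restrict $R_ig^i$ to this set, on which $|\zeta|\le7$. We have
$$
\lambda R_i\le|\bar\eta-\Delta r\theta_i|+|\eta|+|v| .
$$
The last two terms are admissible by \eqref{eq:core}, because $|W|=N^{-5+o(1)}$. The first does not depend on $v$. We bound $g^i$ by $f$ and write
$$
\rho(\bar\eta-\Delta r\theta_i)=\Delta r(\rho_{n+1}-\theta_i\rho)+\int(\eta-\Delta r)f_{n+1}\,dv+\int\eta(f_n+f_*)\,dv .
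$$
After division by $\lambda$, the third term is admissible by \eqref{eq:flux1}. In the second, $|\eta-\Delta r|\le C\Lambda+T|v-r|$. It is admissible by \eqref{eq:dens1}, \eqref{eq:par} and the identity $\tau r=20\Lambda$.

For the first term we use $(1-\theta_i)Q=\theta_i\alpha_i$, which gives
$$
\rho_{n+1}-\theta_i\rho=(1-\theta_i)(\rho_{n+1}-\mu Q)-\theta_i(\rho_n+\rho_*-\mu\alpha_i).
$$
As $\theta_i\le\min(1,2Q)$,
$$
|\rho_{n+1}-\theta_i\rho|\le|\rho_{n+1}-\mu Q|+\rho_*+2Q\Big|\int g\,dv-\mu\alpha_i\Big|+2Q\int|f_n-g|\,dv .
$$
This is multiplied by $\Delta r/\lambda=Gr/(\beta\lambda_{n+1})$. Since $r|W|/\lambda_{n+1}=40N^4$, the first two terms are admissible by \eqref{eq:dens1} and \eqref{eq:flux1}. For each $x$ we have $(r/\lambda_{n+1})\int_WQ(s)\,dt\le2$, so the third is admissible by \eqref{eq:dens2}. We have shown that, as functions of $(t,x)\in W\times\R$,
\begin{equation}\label{eq:mainterm}
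\int_{f_n>g}|\mathcal R|\,dv\le\frac{C_1r}{\lambda_{n+1}}\,Q(s)\int|f_n-g|\,dv+\text{admissible terms}.
\end{equation}

The term $|\int\D g\,dv|$ is also admissible on $W$. Indeed, \eqref{eq:dg} and $\int\pa_vg^i\,dv=0$ give $r|\int\pa_qg^i\,dv|\le N^{o(1)}\int g^i\,dv$, and $\int|v|g\le N^{4+o(1)}m$.

\smallskip
\emph{4. Conclusion.} Each point of cloud $n$ is exposed to cloud $n+1$ only briefly. We record this in the weight
$$
\omega=\exp\Big(-4C_1\int_s^\infty Q\Big)\in[e^{-8C_1},1].
$$
It satisfies
$$
\D\omega=\frac{4C_1(v-r)}{\lambda_{n+1}}\,Q\omega\le-\frac{2C_1r}{\lambda_{n+1}}\,Q\omega+\frac{C(v-N^5)_+}{\lambda_{n+1}} .
$$
In Lemma \ref{lem:kato}, the negative term cancels the first term on the right of \eqref{eq:mainterm}. By Lemma \ref{lem:one}, the other term contributes at most
$$
\frac C{\lambda_{n+1}}\int_W\int(v-N^5)_+(f_n+g)\le\frac{C\tau t_nN^5m}{\lambda_{n+1}}+\Ng\le C\delta m .
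$$
We apply Lemma \ref{lem:kato} with weight $1$ before $W$, with weight $\omega$ on $W$, and with weight $1$ after $W$. Together with \eqref{eq:init}, this gives $\|f_n(t)-g(t)\|_{L^1}\le C(\eps_{n+1}+\delta)m$ for all $t\le T^*$. Proposition \ref{prop:step} is proved. \qed

\begin{proof}[Proof of Lemma \ref{lem:kato}]
Since $f_n$ is bounded, $Ff_n\in L^2$ by \eqref{eq:FL2}. We mollify \eqref{eq:fk} as in \eqref{eq:moll}. The $L^2$ estimate for $f_n^\eps$ shows that $\pa_vf_n\in L^2$.

Let $h=f_n-g$. Let $\gamma$ vanish on $(-\infty,0]$, with $\gamma''$ a smooth probability density supported in $(0,\nu)$. We apply the chain rule to $\gamma(f_n^\eps-g)$ and let $\eps\to0$, which gives
$$
\frac d{dt}\int\omega\gamma(h)=\int\gamma(h)\D\omega+\int\omega\gamma''(h)\,\pa_vh\,(Ff_n-\sigma\pa_vf_n)-\int\omega\gamma'(h)\D g .
$$
We write $f_n=h+g$ and integrate by parts in $v$ for fixed $(t,x)$, using $\pa_vF=-\beta$. All terms are integrable, because $|\pa_vg|\le Cg\le Cf_n$ where $h>0$. Dropping the term $-\sigma\omega\gamma''|\pa_vh|^2$, we obtain
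$$
\frac d{dt}\int\omega\gamma(h)\le\int\gamma(h)\D\omega-\int\omega\gamma'(h)\mathcal R+\beta\int\omega\big(h\gamma'(h)-\gamma(h)\big).
$$
Here $0\le h\gamma'(h)-\gamma(h)\le\min(\nu,f_n)$. Letting $\nu\to0$ gives
$$
\frac d{dt}\int\omega h_+\le\int h_+\D\omega+\int_{h>0}\omega|\mathcal R| .
$$
Finally, $|h|=2h_+-h$ and $\frac d{dt}\int\omega h=\int h\,\D\omega-\int\omega\,\D g$. The lemma follows.
\end{proof}

\end{document}
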